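# Chiral Damping as a Cutoff: Mixing Time and Limit Profile of Quadratic Lindbladian Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The skin effect in quadratic Lindbladian systems shows itself as chiral damping. Zhou and Yu traced this to interference between normal modes, using numerics and a three-mode approximation. We evaluate the interference asymptotically for a general class of gapless, finite-range, multiband fermion chains, and extend the result from the density to the full many-body state. The open-chain and bulk propagators differ by an operator whose trace norm vanishes at long times, uniformly in the length $N$. As a consequence, the worst-case trace distance to the steady state drops from one to zero at time $N/v$, where $v$ is the smallest speed of the undamped Bloch modes, although the Liouvillian gap stays open. For pure loss we prove an exact determinant formula for this distance. Its limit profile is a Fredholm determinant of a Gaussian Hankel kernel or, at a velocity minimum, the Tracy–Widom distribution. For the Su–Schrieffer–Heeger chain with $t_1\le t_2$, the mixing time is asymptotically $N/t_1$ at every damping strength.

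## I. Introduction

In a non-Hermitian lattice with the skin effect, opening the boundary changes the spectrum and pushes an extensive number of eigenstates to an edge [1]. Song, Yao and Wang found a counterpart in open quantum systems [2] governed by

$$
\dot\rho=\mathcal L\rho=-i[H,\rho]+\sum_\mu\big(2L_\mu\rho L_\mu^\dagger-\{L_\mu^\dagger L_\mu,\rho\}\big). \tag{1}
$$

Their example is a Su–Schrieffer–Heeger (SSH) chain of $N$ cells with loss and gain,

$$
\begin{gathered}
H=\sum_x\big(t_1d_{x,B}^\dagger d_{x,A}+t_2d_{x+1,A}^\dagger d_{x,B}\big)+\text{h.c.},\\
L_{l,x}=\sqrt{\gamma_l/2}\,(d_{x,A}-id_{x,B}),\qquad L_{g,x}=\sqrt{\gamma_g/2}\,(d^\dagger_{x,A}+id^\dagger_{x,B}).
\end{gathered}\tag{2}
$$

Starting from unit filling, the density relaxes algebraically until a front arrives from one end, and exponentially afterwards. This is chiral damping. Reference [2] estimated the front velocity at weak damping. Zhou and Yu [3] showed that the steady state and the normal-mode densities have no left–right asymmetry, and attributed the front to interference between modes.

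Several works have sharpened this picture. Relaxation times growing with $N$ despite an open gap were estimated from eigenvector localization [4,5]. The SSH normal modes were obtained exactly [6], and the insensitivity of bulk dynamics to the boundary was established in the thermodynamic limit [7]. Lee, McDonald and Clerk [8] showed that interference invalidates the eigenvector estimate. They replaced the open-chain propagator of the Hatano–Nelson model by the bulk one in a "no-bounce" approximation, and left quantitative bounds on boundary effects as an open problem. The role of the least damped Bloch modes in long-time dynamics is discussed in Refs. [9,10].

A stronger test of relaxation is the trace distance of the whole state from the steady state. An abrupt drop of this distance is called a cutoff. Quantum cutoffs have been studied for product channels and for uniformly damped fermions, where the mixing time is logarithmic in $N$ [11,12]. Trace-norm bounds for quasi-free fermions appear in work on rapid mixing [13,14], and the skin effect has been included in general bounds through spectral projectors [15]. To our knowledge, none of these works determines the mixing time of a chirally damped chain, proves a cutoff for it, or finds its profile.

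In this paper we solve these three problems under the conditions stated in Sec. III A. We first express the many-body distance through the singular values of the one-body propagator, with an exact formula for pure loss [Eq. (8)]. We then bound the effect of the boundaries for all times and lengths [Eq. (12)]. The mixing time, the limit profile and the density front follow [Eqs. (14), (17) and (18)].

## II. Quadratic Lindbladian Systems

Let $H=d^\dagger hd$, and let each jump operator be linear either in the $d_m$ (loss) or in the $d_m^\dagger$ (gain). Define

$$
\sum_{\rm loss}L^\dagger L=d^\dagger\Gamma_ld,\qquad \sum_{\rm gain}LL^\dagger=d^\dagger\Gamma_gd,\qquad \Gamma=\Gamma_l+\Gamma_g .
$$

The damping matrix is $X=-ih-\Gamma$. The matrix $G_{mn}=\langle d_n^\dagger d_m\rangle$ obeys $\dot G=XG+GX^\dagger+2\Gamma_g$, so

$$
G(t)=UG(0)U^\dagger+Q,\qquad U=e^{Xt},\qquad Q=2\int_0^te^{Xt'}\Gamma_ge^{X^\dagger t'}dt'. \tag{3}
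$$

Here $0\le Q\le1-UU^\dagger$. As in Ref. [3], density matrices commute with fermion parity. We write $\|\cdot\|_p$ for Schatten norms.

### A. Singular Modes

We recall the beam-splitter form of the evolution [16,17]. A short time step of Eq. (1) is a quadratic coupling to fresh empty modes (loss) and fresh filled modes (gain). After any number of steps, $d$ has become $Ud$ plus noise in an independent, number-conserving Gaussian state. By Wick's theorem the resulting map depends only on $U$ and $Q$, and this property survives the limit of small steps.

Take the singular value decomposition $U=V\,{\rm diag}(\sigma_i)W^\dagger$, with $\sigma_i=\sin\theta_i$ and $0\le\theta_i\le\pi/2$. Put $a=W^\dagger d$. The output modes $V^\dagger d$ can then be realized as

$$
a_i\sin\theta_i+b_i\cos\theta_i=e^{-Z}b_ie^{Z},\qquad Z=\sum_i\theta_i(b_i^\dagger a_i-a_i^\dagger b_i). \tag{4}
$$

The auxiliary modes $b_i$ are in a Gaussian state $\tau$ whose correlation matrix satisfies $\cos\theta\,G^b\cos\theta=V^\dagger QV$. Such a state exists because $0\le Q\le 1-UU^\dagger$. Thus $\rho(t)$ is the $b$-marginal of $e^Z(\rho\otimes\tau)e^{-Z}$.

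We call the couplings *proportional* if $\Gamma_g=n\Gamma$. In that case $\tau$ and the steady state are both the product state of filling $n$. Model (2) is proportional, with $n=\gamma_g/\gamma$ and $\gamma=\gamma_l+\gamma_g$.

### B. Distance to the Steady State

Suppose the eigenvalues of $X$ have negative real parts, so that the steady state $\rho_{\rm NESS}$ is unique and Gaussian. Define the nonincreasing function

$$
\mathcal T(t)=\max_\rho\tfrac12\|e^{\mathcal Lt}\rho-\rho_{\rm NESS}\|_1 .
$$

The maximum includes non-Gaussian states. The mixing time $t_{\rm mix}(\epsilon)$ is the first time at which $\mathcal T\le\epsilon$.

For an upper bound, let $\Psi$ purify $\rho\otimes\tau$. Since $\langle b_ib_j\rangle=0$,

$$
\|Z\Psi\|^2={\rm Tr}[\theta G^a\theta(1-G^b)]+{\rm Tr}[\theta(1-G^a)\theta G^b]\le\sum_i\theta_i^2, \tag{5}
$$

where $G^a$ is the correlation matrix of $\rho$. Therefore

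$$
\tfrac12\|\rho(t)-\tau\|_1\le\|(e^Z-1)\Psi\|\le\|Z\Psi\|\le\tfrac\pi2\|U\|_2 .
$$

The state $\tau$ does not depend on $\rho$, so the same bound holds for $\rho_{\rm NESS}$.

For a lower bound, measure $d^\dagger UU^\dagger d$. Its means in the evolved filled and empty states differ by $M=\|U\|_4^4$. One of these means therefore differs from the steady value by at least $M/2$. In each of the three Gaussian states the variance is ${\rm Tr}[UU^\dagger GUU^\dagger(1-G)]\le M$. Chebyshev's inequality, with the threshold halfway between the two means, completes the dimension-free bounds

$$
1-\frac{32}{\|U\|_4^4}\le\mathcal T(t)\le\pi\|U\|_2 . \tag{6}
$$

For proportional couplings, Eq. (4) shows that $\mathcal T$ depends only on $n$ and the angles, so we write $\mathcal T=\mathcal T_n(\theta)$. Appending zero angles does not change it. Generators $Z$ with different angles commute, and Eq. (5) applied to their difference gives

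$$
|\mathcal T_n(\theta)-\mathcal T_n(\theta')|\le\Big[\sum_i(\theta_i-\theta_i')^2\Big]^{1/2}. \tag{7}
$$

Hence $\mathcal T_n$ extends continuously to square-summable sequences.

For pure loss the maximization can be done exactly. Appendix A proves that the filled state is the worst initial state at every time, and that

$$
\mathcal T(t)=1-\det(1-UU^\dagger)\qquad(\Gamma_g=0). \tag{8}
$$

The determinant is also observable at any filling $n<1$. From unit filling, $1-G(t)=(1-n)(1-UU^\dagger)$. So $\det(1-UU^\dagger)$ is the probability of an empty chain divided by its steady value.

## III. The Skin Effect

Consider cells $x=1,\dots,N$ with a fixed number of orbitals each. The couplings have finite range and are translation invariant, apart from arbitrary $N$-independent changes within a fixed distance of each end. We write $X_N$ for the open chain, $X_+$ for the half-line $x\ge1$, $X_-$ for the half-line $x\le N$, and $X$ for the infinite chain. Positive constants $C,c$ do not depend on $N$, $x$ or $t$.

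### A. The Periodic Boundary Condition

The Bloch matrix is $X(k)=\sum_rX_{r,0}e^{-ikr}$. A *dark mode* is a purely imaginary eigenvalue $-i\omega_j$ of $X(k_j)$ at real $k_j$. Its unit eigenvector satisfies $\Gamma(k_j)u_j=0$ and $h(k_j)u_j=\omega_ju_j$. Dark modes at the same momentum are therefore orthogonal. We assume three conditions.

- **(a)** There is at least one dark mode, there are finitely many, and each is a simple eigenvalue.

Each dark mode then lies on an analytic branch, with spectral projector $\pi_j(q)=u_ju_j^\dagger+O(q)$ and eigenvalue

$$
\lambda_j(q)=-i\omega_j-iv_jq-D_jq^2+O(q^3),\qquad q=k-k_j. \tag{9}
$$

Since ${\rm Re}\,\lambda_j\le0$, the velocity $v_j$ is real and ${\rm Re}\,D_j\ge0$. By (a) and analyticity, there is an integer $m\ge1$ with ${\rm Re}\,\lambda_j(q)\le-cq^{2m}$ for all $j$ and small real $q$.

- **(b)** Every $v_j$ is nonzero, and dark modes of equal frequency move in the same direction.
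- **(c)** Neither $X_+$ nor $X_-$ has a normalizable eigenvector with a purely imaginary eigenvalue.

Condition (b) leaves no undamped channel for reflection, and (c) excludes undamped edge states. Modes of different frequencies may move in opposite directions.

For small $q_0$, all eigenvalues other than the $\lambda_j(q)$ with $|q|\le q_0$ stay away from the imaginary axis. Up to an operator of norm $O(e^{-ct})$, the bulk propagator $U^\infty=e^{Xt}$ is therefore

$$
U^\infty_{xy}=\sum_je^{ik_jr-i\omega_jt}f_j(r,t),\qquad f_j=\int_{-q_0}^{q_0}\frac{dq}{2\pi}\,e^{iqr+t[\lambda_j(q)+i\omega_j]}\pi_j(q), \tag{10}
$$

with $r=x-y$. Let $\Pi_x$ project on cell $x$. Plancherel's identity and a direct bound on the integral give

$$
\|U^\infty\Pi_x\|+\|\Pi_xU^\infty\|\le C(1+t)^{-1/4m},\qquad\|U^\infty_{xy}\|\le C(1+t)^{-1/2m}. \tag{11}
$$

### B. The Open Boundary Condition

Let $P$ project on cells $1,\dots,N$. Put $U=e^{X_Nt}$ and $E=PU^\infty P-U$. Appendix B proves that, under (a)–(c), there are $\kappa,\delta>0$ such that for all large $N$ and **all** $t\ge0$,

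$$
\|E\|_1\le C(1+t)^{-1/4m}, \tag{12}
$$

$$
\|\Pi_xE\|\le C(1+t)^{-1/2m}+Ce^{-\kappa\min(x,N-x)}(1+t)^{-1/4m}. \tag{13}
$$

It also proves that every eigenvalue of $X_N$ has real part at most $-\delta$. The nonzero Liouvillian eigenvalues are sums of these eigenvalues and their conjugates [18], so the open chain is uniformly gapped.

Equation (12) holds at and beyond the time needed to cross the chain, where light-cone arguments give no information.

**Mixing time.** Let $v=\min_j|v_j|$. We claim that, under (a)–(c) and for arbitrary loss and gain,

$$
\lim_{N\to\infty}\frac{t_{\rm mix}(\epsilon)}{N}=\frac1v\qquad\text{for every }0<\epsilon<1. \tag{14}
$$

For the upper bound, suppose $|v_j|t\ge(1+\varepsilon)N$, and take $v_j>0$ by reflection. For $|q|\le q_0$ and $0\le y\le q_0$,

$$
{\rm Re}\,\lambda_j(q-iy)\le{\rm Re}\,\lambda_j(q)-y(v_j-Cq_0).
$$

Choose $q_0$ small in terms of $\varepsilon$, and move the contour in Eq. (10) to the other three sides of this rectangle. For $|r|<N$ the exponent has real part at most $t\,{\rm Re}\,\lambda_j(q)-cyt$, so $f_j=O(e^{-ct})$. At $t=(1+\varepsilon)N/v$ this applies to every $j$. Equations (12) and (6) then give $\mathcal T\to0$.

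For the lower bound, let $j$ be a slowest mode. Equation (9) and contractivity imply, for all $|q|\le\pi$,

$$
\|e^{tX(k_j+q)}u_j-e^{-it(\omega_j+v_jq)}u_j\|\le C(|q|+tq^2).
$$

Take a normalized packet $\psi$ equal to $e^{ik_jx}u_j$ times a smooth envelope supported on $w$ cells. Up to a phase, $U^\infty\psi$ is $\psi$ translated by the integer nearest $v_jt$, with error at most $C(1/w+t/w^2)$. For $t\le N/v$ and $w=C'\sqrt N$ with $C'$ large, this error is below $1/4$.

At least $(N-vt)/w-2$ disjoint packets start and end inside the chain. By Eq. (12), each has $\|U\psi\|\ge1/2$ at large $t$. Hence

$$
\|U\|_4^4\ge\sum_\psi\|U\psi\|^4\ge\frac1{16}\Big(\frac{N-vt}{w}-2\Big).
$$

Equation (6) gives $t_{\rm mix}(\epsilon)\ge N/v-C_\epsilon\sqrt N$, which proves Eq. (14).

**Limit profile.** Suppose that all the slowest modes belong to the same one of two classes.

- *Diffusive class* ($p=2$): ${\rm Re}\,D_j>0$. Put $g_j(w)=(4\pi D_j)^{-1/2}e^{-w^2/4D_j}$.
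- *Airy class* ($p=3$): $\lambda_j=-i\omega_j-iv_jq-i\alpha_jq^3/3+O(q^4)$ with $\alpha_jv_j>0$, so that the speed has a local minimum. Put $g_j(w)=|\alpha_j|^{-1/3}{\rm Ai}(w/|\alpha_j|^{1/3})$.

For fixed real $s$, set

$$
t=\frac{N+s\ell}{v},\qquad\ell=(N/v)^{1/p}, \tag{15}
$$

and define Hankel operators on $L^2(0,\infty)$ by

$$
K_j(\xi,\zeta)=g_j(\xi+\zeta+s). \tag{16}
$$

Appendix C proves that the singular values of $U$ converge in $\ell^2$ to the combined singular values of the $K_j$ with $|v_j|=v$.

By Eq. (7), $\mathcal T$ then has a limit for any proportional couplings. This limit depends only on $n$, $s$ and the $D_j$ or $|\alpha_j|$ of the slowest modes. For pure loss, Eq. (8) makes it explicit:

$$
\lim_{N\to\infty}\mathcal T\Big(\frac{N+s\ell}{v}\Big)=1-\prod_{j:\,|v_j|=v}\det(1-K_jK_j^\dagger). \tag{17}
$$

In the Airy class, $K_jK_j^\dagger$ is a rescaled Airy kernel. Each factor is then the Tracy–Widom distribution $F_2(s/|\alpha_j|^{1/3})$ [19].

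In both classes, $K_jK_j^\dagger$ is the restriction to $(s,\infty)$ of a fixed noncompact operator whose kernel decays rapidly on the right. So $\|K_j\|_2\to0$ as $s\to+\infty$, and $\|K_j\|_4\to\infty$ as $s\to-\infty$. Equation (6) gives $t_{\rm mix}(\epsilon)=N/v+O(N^{1/p})$, also for non-proportional couplings.

**Damping front.** Assume proportional couplings, unit initial filling, and ${\rm Re}\,D_j>0$ for all $j$, so that $m=1$. The excess occupation of cell $x$ is $\Delta_x=(1-n)\|\Pi_xU\|_2^2$.

Let $t$, $x$ and $N-x$ tend to infinity. By Eq. (13), replacing $U$ by $PU^\infty P$ changes $\|\Pi_xU\|_2$ by $o(t^{-1/4})$. By Plancherel's identity, so does replacing $f_j$ by $t^{-1/2}g_j\big((r-v_jt)/\sqrt t\big)u_ju_j^\dagger$.

It remains to sum the squared modulus over $x-N\le r\le x-1$. Cross terms with $k_i=k_j$ vanish by orthogonality. The other cross terms are $O(1/t)$ by summation by parts. The diagonal terms are Riemann sums of Gaussians, and give

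$$
\Delta_x(t)=\frac{1-n}{2}\sum_j\frac{{\rm erfc}\Big[(|v_j|t-x_j)\sqrt{{\rm Re}(1/D_j)/2t}\,\Big]}{\sqrt{8\pi t\,{\rm Re}\,D_j}}+o(t^{-1/2}). \tag{18}
$$

Here $x_j=x$ if $v_j>0$ and $x_j=N-x$ if $v_j<0$. Each dark mode thus launches one front from its upstream edge. Dark modes of both signs produce fronts from both ends, as in helical damping [20].

### C. The SSH Chain

Take model (2) with $0<t_1\le t_2$ and any $\gamma>0$. In terms of Pauli matrices,

$$
X(k)=-i[(t_1+t_2\cos k)\sigma_x+t_2\sin k\,\sigma_y]-\tfrac\gamma2(1+\sigma_y).
$$

Its eigenvalues solve

$$
(\lambda-it_2\sin k)(\lambda+it_2\sin k+\gamma)+(t_1+t_2\cos k)^2=0 .
$$

A dark vector must have $\sigma_y=-1$, and it is an eigenvector of $h(k)$ only when $t_1+t_2\cos k=0$. The eigenvalue there is simple. For $t_1<t_2$ there are two such momenta, and expanding about them gives

$$
v_\pm=t_1,\qquad\frac1{D_\pm}=\frac4\gamma\mp\frac{2i}{S},\qquad S=\sqrt{t_2^2-t_1^2}. \tag{19}
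$$

For $t_1=t_2$ there is one dark mode, at $k=\pi$, again with velocity $t_1$. So (a) and (b) hold.

An undamped edge state would have the form $\psi_x=\phi_x(1,-i)$, with

$$
(t_1-i\omega)\phi_x=-t_2\phi_{x-1},\qquad(t_1+i\omega)\phi_x=-t_2\phi_{x+1}.
$$

Either boundary condition, $\phi_0=0$ or $\phi_{N+1}=0$, forces $\phi=0$. So (c) holds, and

$$
t_{\rm mix}(\epsilon)=\frac N{t_1}\,[1+o(1)] \tag{20}
$$

independently of $t_2$, $\gamma_l$ and $\gamma_g$.

For $t_1<t_2$ the correction is $O(\sqrt N)$. Since $D_-=D_+^*$, the pure-loss profile is $1-\det(1-K_+K_+^\dagger)^2$. The density front is

$$
\Delta_x(t)=\frac{\gamma_l}{\gamma}\sqrt{\frac{\gamma^2+4S^2}{8\pi\gamma S^2t}}\;{\rm erfc}\!\left[\sqrt{\frac2{\gamma t}}\,(t_1t-x)\right]+o(t^{-1/2}). \tag{21}
$$

Its width, $\sqrt{\gamma t}/2$, does not depend on the hoppings.

We can now return to the normal modes. For $\gamma<2t_1$, a diagonal similarity maps $X_N$ to $-\gamma/2-ih'$ [1,6]. Here $h'$ is the Hermitian SSH chain with hoppings $t_1'=\sqrt{t_1^2-\gamma^2/4}$ and $t_2$. Its eigenvalues $E_\mu$ are simple and it commutes with reflection. Every biorthogonal mode density is therefore symmetric, in agreement with Ref. [3].

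The mode expansion reads $\Delta_x=e^{-\gamma t}\sum_{\mu\nu}A_{\mu\nu,x}e^{-i(E_\mu-E_\nu)t}$. Evaluating Eq. (21) at $t=x/t_1$ gives, for $\gamma_l>0$ and large $x$ and $N-x$,

$$
\sum_{\mu\nu}|A_{\mu\nu,x}|\ge c\,x^{-1/2}e^{\gamma x/t_1},\qquad\text{while}\qquad\sum_{\mu\nu}A_{\mu\nu,x}=\frac{2\gamma_l}{\gamma}.
$$

The interference of Ref. [3] is thus an exponentially precise cancellation, of the kind seen in Ref. [8], and Eq. (21) is its sum. The resulting front moves faster than $t_1'$, the largest group velocity of $h'$.

## IV. Discussion

Under (a)–(c), the relaxation of the open chain is fixed by a few Taylor coefficients of the Bloch spectrum at its dark points. The open-chain gap, the localization length and the boundary couplings drop out of Eqs. (14), (17) and (18). For the SSH chain with $\gamma<2t_1$, balancing eigenvector growth against the gap would give the time $N\gamma^{-1}\ln[(2t_1+\gamma)/(2t_1-\gamma)]$. This agrees with Eq. (20) only as $\gamma\to0$.

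The Airy class occurs in a simple single-band chain. Take $h(k)=J(3\sin k-\sin2k)$ with $J>0$, and pure loss $L_x=\sqrt\gamma\,(d_{x-1}-2d_x+d_{x+1})$ for $1<x<N$. The only dark mode has

$$
\lambda=-iJq-\tfrac56iJq^3+O(q^4).
$$

A vector annihilated by $\Gamma$ is linear in $x$, so (c) holds. Therefore, for every $\gamma>0$,

$$
\mathcal T\Big(\frac{N+s(5N/2)^{1/3}}{J}\Big)\to1-F_2(s).
$$

The Tracy–Widom law is known to describe unitary free-fermion fronts [21] and the cutoff of the classical asymmetric exclusion process [22]. Here it is the worst-case trace distance of a quantum Markov semigroup.

Some cases remain open. We have not treated pairing terms. Reciprocal chains, with $X(-k)=X(k)^T$, violate (b). At $t_1=t_2$ the dark mode sits at a velocity maximum, so we obtain the cutoff time but not its profile. For $0<n<1$ the worst-case profile exists and is universal, but we have no closed form for it.

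## Appendix A: The Worst Initial State for Pure Loss

Put $\eta_i=\sigma_i^2$. By continuity we may assume $0<\eta_i<1$. For a set $I$ of modes define

$$
\eta_I=\prod_{i\in I}\eta_i,\qquad p_I=\prod_{i\in I}(1-\eta_i),
$$

and let $p=\det(1-UU^\dagger)$, so that $p_Ip_{I^c}=p$. By convexity it suffices to treat a pure input $\psi$ of definite parity, with Fock amplitudes $\psi_I$ in the modes $a_i$.

Let $\rho'$ be the output. The operator $\rho'-|0\rangle\langle0|$ is traceless and has at most one negative eigenvalue. It commutes with parity and is nonnegative on the odd sector. Hence

$$
\tfrac12\big\|\rho'-|0\rangle\langle0|\big\|_1=\max_{\varphi\ \rm even}\big(|\varphi_\emptyset|^2-\langle\varphi|\rho'|\varphi\rangle\big),
$$

where $\varphi$ is a unit vector.

Apply Eq. (4) with $\tau$ the vacuum, and sum over the set $I$ of lost particles:

$$
\langle\varphi|\rho'|\varphi\rangle=\sum_Ip_I|A_I+B_I|^2,\qquad A_I=\varphi_\emptyset^*\psi_I,\qquad B_I={\sum_{J\subset I^c}}'\pm\sqrt{\eta_J}\,\varphi_J^*\psi_{I\cup J}.
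$$

The prime restricts the sum to nonempty $J$ of even size. The fermionic signs will not matter.

Write $u=p_{I^c}$. Since $1+\eta_i\le(1-\eta_i)^{-1}$,

$$
{\sum_{J\subset I^c}}'\eta_J=\frac12\prod_{i\in I^c}(1+\eta_i)+\frac u2-1\le\frac{(1-u)^2}{2u}.
$$

The Cauchy–Schwarz inequality then gives

$$
|B_I|^2\le\frac{(1-u)^2}{2u}\,Y_I,\qquad Y_I={\sum_{J\subset I^c}}'|\varphi_J|^2|\psi_{I\cup J}|^2 .
$$

For $0<u<1$ we have $|A+B|^2\ge u|A|^2-u|B|^2/(1-u)$. Using $p_Iu=p$ and $p\le u$,

$$
p_I|A_I+B_I|^2\ge p|A_I|^2-\frac{p(1-u)}{2u}Y_I\ge p|A_I|^2-\frac{1-p}2Y_I .
$$

The outer inequality also holds when $I^c$ is empty, because then $B_I=0$.

Finally, $\sum_I|A_I|^2=|\varphi_\emptyset|^2$ and $\sum_IY_I\le1-|\varphi_\emptyset|^2$. Therefore

$$
|\varphi_\emptyset|^2-\langle\varphi|\rho'|\varphi\rangle\le(1-p)\,\frac{1+|\varphi_\emptyset|^2}2\le1-p .
$$

The filled input with $\varphi=|0\rangle$ attains equality. This proves Eq. (8).

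## Appendix B: Effect of the Boundaries

The argument combines the imaginary momentum shift of non-Bloch theory [1] with the finite-section method for Toeplitz operators [23]. Related resolvent methods are used for difference schemes on a half-line [24]. Let $R$, $R_\pm$ and $R_N$ be the resolvents of $X$, $X_\pm$ and $X_N$ at $z$.

**1. Weighted resolvents.** Fix a real $\omega_0$, and let $\Lambda=\{a-i\omega_0:a\ge0\}$. By (b) and reflection, we may assume that all dark modes at frequency $\omega_0$, if there are any, move to the right. Let $X^\kappa=e^{-\kappa x}Xe^{\kappa x}$, and define $X_\pm^\kappa$ and $X_N^\kappa$ likewise. The Bloch matrix of $X^\kappa$ is $X(k-i\kappa)$.

For small $\kappa>0$ this matrix has no eigenvalue on $\Lambda$. Otherwise, as $\kappa\to0$, such eigenvalues would accumulate at a dark mode of frequency $\omega_0$ and lie on its branch. But on that branch ${\rm Re}\,\lambda_j(q-i\kappa)\le-\kappa v_j/2<0$. Fix such a $\kappa$. Then $z-X^\kappa$ is invertible on $\Lambda$.

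A block Toeplitz operator with a continuous invertible symbol is Fredholm, and so is any finite-rank perturbation of it [23]. Thus $z-X_\pm^\kappa$ are Fredholm on $\Lambda$. Their index is constant along $\Lambda$ and vanishes at large $a$.

A null vector of $z-X_-^\kappa$, multiplied by $e^{\kappa x}$, is a normalizable eigenvector of $X_-$. A null vector of $(z-X_+^\kappa)^\dagger$, multiplied by $e^{-\kappa x}$, is a normalizable eigenvector of $X_+^\dagger$. For $a>0$, both are excluded by $\Gamma\ge0$. For $a=0$, such a vector is annihilated by $\Gamma$, so both are excluded by (c). Hence $z-X_\pm^\kappa$ are invertible on $\Lambda$.

The three weighted resolvents $R^\kappa$ and $R_\pm^\kappa$ are therefore analytic and bounded on a half-strip $\mathcal O$ around $\Lambda$.

For the finite chain, choose functions with $\phi_L^2+\phi_R^2=1$ and slopes $O(1/N)$, where $\phi_L=1$ for $x\le N/3$ and $\phi_R=1$ for $x\ge2N/3$. Their commutators with the damping matrices are $O(1/N)$, so

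$$
(z-X_N^\kappa)(\phi_LR_+^\kappa\phi_L+\phi_RR_-^\kappa\phi_R)=1+O(1/N).
$$

Thus $R_N^\kappa$ is bounded on $\mathcal O$, uniformly for large $N$.

At large ${\rm Re}\,z$, the Neumann series shows that each weighted resolvent has the matrix elements of the conjugated unweighted one. By analyticity this holds wherever ${\rm Re}\,z>0$ in $\mathcal O$.

Let $M_0$ bound the norms of all the unweighted damping matrices. Finitely many half-strips cover the segment $|\omega|\le M_0+2$ of the imaginary axis. Since $X_N^\kappa$ is similar to $X_N$, this proves the uniform gap $\delta$.

**2. Boundary identity.** Extend all operators by zero to the infinite chain, and let $P_+$ project on $x\ge1$. Define

$$
B_L=P_+X-X_+,\qquad B_L'=XP_+-X_+,\qquad B_R=PX_+-X_N .
$$

The first two are supported on a fixed number of cells near $x=0$, with projector $\Pi_L$. The third is supported near $x=N$, with projector $\Pi_R$. For ${\rm Re}\,z>0$, the resolvent identities are

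$$
R_+=P_+R-R_+B_LR=RP_+-RB_L'R_+,\qquad R_N=PR_+-R_NB_RR_+ .
$$

Substituting the second expression for $R_+$ into the first gives

$$
R_+=P_+R-R(B_L-B_L'R_+B_L)R .
$$

The Laplace transform of $E$ is consequently

$$
\hat E=PRP-R_N=PRF_L+F_RRP-F_RRF_L, \tag{B1}
$$

where

$$
F_L=(B_L-B_L'R_+B_L)RP=\Pi_LF_L,\qquad F_R=R_NB_R=F_R\Pi_R .
$$

Apart from a bounded number of cells, $F_L$ and $F_R$ involve only propagation to the left, against the dark modes. For example,

$$
\Pi_LRP=(\Pi_Le^{\kappa x})R^\kappa(e^{-\kappa x}P),\qquad R_N\Pi_R=(Pe^{\kappa(x-N)})R_N^\kappa(e^{-\kappa(x-N)}\Pi_R),
$$

and every factor is bounded. By step 1, $F_L$ and $F_R$ extend analytically to $\mathcal O$ with bounds uniform in $N$. In addition, $\|\Pi_xF_R\|\le Ce^{-\kappa(N-x)}$. Cauchy's estimate gives the same bounds for their derivatives on a narrower half-strip.

**3. Inversion.** For $\varepsilon>0$,

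$$
e^{-\varepsilon t}E(t)=\int\frac{d\omega}{2\pi}\,e^{-i\omega t}\hat E(\varepsilon-i\omega).
$$

Split the integral with a finite smooth partition of unity in $\omega$. One piece is supported in $|\omega|>M_0+1$, and each of the others lies in one of the half-strips.

On the first piece use $\hat E=R_N(PX-X_N)RP$. This operator has bounded rank, so it and its derivatives are $O(\omega^{-2})$ in trace norm. Two integrations by parts bound its contribution by $C(1+t)^{-2}$.

On each other piece use Eq. (B1) or its mirror image. Every term contains exactly one factor $R$ outside $F_L$ and $F_R$. Write that factor as $\int_0^\infty e^{(i\omega-\varepsilon)t'}U^\infty(t')\,dt'$, and integrate by parts twice in $\omega$. Uniformly in $\varepsilon$ and $N$, the trace norm of the contribution is at most

$$
C\int_0^\infty\frac{\|U^\infty(t')\Pi_L\|_1+\|\Pi_RU^\infty(t')\|_1}{(1+|t-t'|)^2}\,dt'\le C(1+t)^{-1/4m},
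$$

by Eq. (11). Letting $\varepsilon\to0$ proves Eq. (12).

For Eq. (13), multiply Eq. (B1) by $\Pi_x$. The first term now involves $\|\Pi_xU^\infty(t')\Pi_L\|\le C(1+t')^{-1/2m}$. The other two gain the factor $e^{-\kappa(N-x)}$, or $e^{-\kappa x}$ in the mirror case.

## Appendix C: The Scaling Limit

Take $t$ as in Eq. (15). By Eq. (12), it suffices to study $PU^\infty P$ in Hilbert–Schmidt norm. Terms with entries $O(e^{-ct})$ have norm $O(Ne^{-ct})$ and can be dropped. By the contour estimate following Eq. (14), this includes all modes with $|v_j|>v$.

Consider a slowest mode, with $v_j=v$ after reflection if necessary. Put $\xi=(N-x)/\ell$, $\zeta=y/\ell$ and $w=\xi+\zeta+s$. Then $r-vt=-\ell w$ and $w\ge s$, and

$$
f_j=\int_{-q_0}^{q_0}\frac{dq}{2\pi}\,e^{-iq\ell w+t\mu(q)}\pi_j(q),\qquad\mu(q)=-aq^p+O(q^{p+1}).
$$

Here $\mu=\lambda_j+i\omega_j+ivq$, with $a=D_j$ for $p=2$ and $a=i|\alpha_j|/3$ for $p=3$.

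Deform the contour to $q=u-i(\varepsilon|u|+1/\ell)$, $|u|\le q_0$, together with two vertical sides. In both classes, for small $\varepsilon$,

$$
{\rm Re}\,[a(u-i\varepsilon|u|)^p]\ge c|u|^p .
$$

Choose $q_0$ small after $\varepsilon$. Since $t/\ell^p\to1$, on the sloping part of the contour we have

$$
t\,{\rm Re}\,\mu\le C-c|\ell u|^p,\qquad|e^{-iq\ell w}|\le e^{-w+\varepsilon|s|\,|\ell u|}.
$$

On the vertical sides ${\rm Re}\,\mu\le-c$. For $p=2$ this follows from ${\rm Re}\,D_j>0$. For $p=3$ it holds at $q=\pm q_0$, and ${\rm Re}\,\mu$ decreases downward at the rate $|\alpha_j|{\rm Re}\,q^2+O(q_0^3)>0$. Also $|e^{-iq\ell w}|\le e^{|s|\ell}$ there, so the sides contribute $O(e^{-ct})$.

Apart from this contribution, $\|\ell f_j\|\le Ce^{-w}$. Rescaling $q$ by $\ell$ and using dominated convergence gives

$$
\ell f_j\to u_ju_j^\dagger\int\frac{dq}{2\pi}\,e^{-iqw-aq^p}=g_j(w)\,u_ju_j^\dagger .
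$$

The bound $e^{-\xi-\zeta-s}$ is square integrable on the quadrant. So the matrix $f_j(x-y,t)$, viewed as a step kernel in $(\xi,\zeta)$, converges to $K_j\otimes u_ju_j^\dagger$ in Hilbert–Schmidt norm.

It remains to combine the modes. Approximate each $K_j$ by a finite-rank kernel built from smooth compactly supported functions $\varphi$. On the lattice these become vectors $e^{ik_jy}u_j\ell^{-1/2}\varphi(y/\ell)$ at the entrance of mode $j$, and similar vectors at its exit.

Entrance vectors of different modes are asymptotically orthogonal, and so are exit vectors. Indeed, either their $u_j$ are orthogonal, or their relative phase oscillates, or they lie at opposite ends of the chain. The sum over modes is therefore asymptotically a direct sum.

Mirsky's inequality [25] states that $\sum_i[\sigma_i(A)-\sigma_i(B)]^2\le\|A-B\|_2^2$ for decreasingly ordered singular values. It removes the finite-rank approximation and gives the claimed $\ell^2$ convergence. The angles $\arcsin\sigma_i$ then converge in $\ell^2$ too, and $\prod_i(1-\sigma_i^2)$ converges to the product in Eq. (17).
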